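# Testing Mode-Coupling Theory for Supercooled Mixtures: A Universal Bound on the van Hove Correlation Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an inequality for the motion of a tagged particle in the mode-coupling theory (MCT) of three-dimensional Brownian mixtures. At every time, the weight of the self part of the van Hove function in a Gaussian window of width $a$ is at most $Ca^2/\langle r^2(t)\rangle$. The constant $C$ is a pure number, independent of the interactions, the temperature and the collective dynamics. No asymptotic expansion or scaling law is used. At a single wave number, the product $q^2D\tau_q$ is bounded by a multiple of $\sqrt{\ln(L+3)}$, where $D$ is the diffusion constant, $\tau_q$ the relaxation time and $L$ a static coupling. For the time-integrated correlator this dependence on $L$ is optimal. Hence $\tau_q$ cannot diverge with a larger exponent than $1/D$, as it appeared to do in the simulation of Kob and Andersen, even if the theory is given the exact collective correlators. We also bound the non-gaussian parameter at all times.

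PACS numbers: 61.20.Lc, 64.70.Pf

## I. Introduction

For four decades MCT has served as the reference theory for moderately supercooled liquids [1]. Much of the evidence in its favor goes back to the simulation of a binary Lennard-Jones mixture by Kob and Andersen [2,3]. They confirmed the factorization property of the van Hove function and found a master curve for the mean squared displacement (MSD) in the variable $tD$.

Two of their observations did not fit the theory. The diffusion constants vanished with exponents 2.0 and 1.7, whereas the relaxation time diverged with an exponent near 2.6. In addition, the non-gaussian parameter climbed along a temperature independent curve to ever larger values. Kob and Andersen suggested that the first finding calls for a better understanding of the corrections to the asymptotic laws at small wave number, and they left open whether MCT can account for the second. Both the mismatch of exponents and the growth of the non-gaussian parameter also occur with Brownian dynamics [4].

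Later work has approached these questions by expansions and by numerical solution. Fuchs, Götze and Mayr derived the leading corrections for tagged-particle motion and obtained a non-gaussian parameter that saturates [5]. Numerical solutions for hard spheres [6] and for the Lennard-Jones mixture [7] give an almost constant product $D\tau_q$. They also miss the coexisting mobile and immobile particles seen in simulations [7,8]. The closest analytical statement known to us is that of Luo, Debets and Janssen, who showed within generalized MCT that the superposition principle conflicts with a growing $D\tau_q$ [9]. Such growth has been obtained by adding a hopping channel to the equation for the tagged particle [10], and has been attributed to critical fluctuations [11].

The negative results thus concern particular structure factors, or rely on the scaling laws near a generic singularity. They do not tell us whether better input would cure the problem. One might use other vertices, a host whose transition is avoided, or the exact collective correlators. Small wave numbers are a further concern, since they are known to produce anomalies when wave numbers are treated as continuous [12].

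Here we show that no such input produces unbounded decoupling. Section II recalls the equations. Section III specifies the admissible input and the tools we need. Section IV contains the bound, its proof and its consequences, and Sec. V discusses its scope.

## II. Mode Coupling Theory

We collect here the equations for a tagged particle of species $\alpha$ in a Brownian mixture [5,7]. The short-time diffusion constant is set to one. The spatial Fourier transform $\phi_q(t)$ of the van Hove function $G_s(r,t)$ obeys

$$\dot\phi_q+q^2\phi_q+m_q*\dot\phi_q=0,\qquad \phi_q(0)=1, \tag{1}$$

where $*$ denotes convolution in time on $[0,t]$, and

$$m_q(t)=\int\frac{d^3k}{(2\pi)^3}\,(\hat{\mathbf q}\cdot\mathbf k)^2\,W(k,t)\,\phi_{|\mathbf q-\mathbf k|}(t). \tag{2}$$

The host enters only through $W=\rho\sum_{\beta\gamma}c_{\alpha\beta}(k)S_{\beta\gamma}(k,t)c_{\alpha\gamma}(k)$. Here $\rho$ is the density, $c_{\alpha\beta}$ are the direct correlation functions and $S_{\beta\gamma}(k,t)$ the collective correlators. The MSD $\Delta(t)=\langle r^2(t)\rangle$ follows from the limit $q\to0$:

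$$\Delta+m_0*\Delta=6t. \tag{3}$$

The usual argument assumes that all correlators obey the superposition principle with one time scale $\tau$. Equation (3) then gives $D\propto1/\tau$. We will not make this assumption, nor use any equation of motion for $W$.

## III. Model and Analytical Procedures

We describe the host by the measure $\Gamma_t(dk)=k^2W(k,t)\,dk/2\pi^2$ on $k>0$. Our only assumptions are

$$\Gamma_t(dk)=\int_{\lambda\ge0}e^{-\lambda t}\,\Gamma(dk,d\lambda),\qquad \Gamma\ge0,\qquad \int k^2\,\Gamma_0(dk)<\infty. \tag{4}$$

The first two conditions say that $W$ is completely monotone in time. This holds for the solution of the collective MCT equations [13,14]. It also holds for the *exact* correlators, because the Smoluchowski operator is self-adjoint and nonpositive. Frozen components ($\lambda=0$) and Bragg shells (atoms in $k$) are allowed. The last condition holds with any wave number cutoff, and our constants do not depend on the value of the integral.

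Put $y_q=q^2\phi_q$. Equation (2) becomes $m_q=\int\Gamma_t(dk)\,T_k(q)$, with

$$T_k(q)=\frac{k^2}{2}\int_{-1}^1u^2\phi_p\,du=\frac{k}{2q}\int_{|q-k|}^{q+k}u^2y_p\,\frac{dp}{p},\qquad u=\frac{q^2+k^2-p^2}{2qk}. \tag{5}$$

In particular $m_0=\frac13\int\Gamma_t(dk)\,y_k$. We denote Laplace transforms by a hat and define the friction $\zeta_q(s)=1+\hat m_q(s)$. Then

$$\frac1{\hat y_q(s)}=\frac1{\zeta_q(s)}+\frac{s}{q^2},\qquad \hat\Delta(s)=\frac{6}{s^2\zeta_0(s)}. \tag{6}$$

The solution is constructed by the iteration of Götze and Sjögren [13], which extends to continuous $q$ as follows. A Stieltjes function is a nonnegative constant plus the Laplace transform of a completely monotone function. Complete Bernstein functions are the products of $s$ with Stieltjes functions, and a nonzero function is of one type exactly when its reciprocal is of the other (Ref. [15], Chaps. 6 and 7). By Eq. (6), a bounded completely monotone kernel therefore gives a completely monotone solution of the linear equation (1). Inserting this solution into Eq. (2) gives another such kernel.

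To see that the iteration converges, write Eq. (1) for $\chi=1-\phi_q$:

$$\chi+q^2(1*\chi)+m_q*\chi=q^2t. \tag{7}$$

The inverse of $\chi\mapsto\chi+q^2(1*\chi)$ has supremum norm at most 2 for every $q$. By Eq. (4), $m$ is a Lipschitz function of $\phi$ in that norm. The standard Volterra estimate thus gives convergence, uniformly in $q$ on finite time intervals, and uniqueness among solutions bounded on such intervals.

Consequently $\phi_q(t)$ is continuous in $q$ and completely monotone in $t$, with $0<\phi_q\le1$. Likewise $\dot\Delta$ is completely monotone, so that

$$D=1/\zeta_0(0^+),\qquad \Delta(t)\ge6Dt. \tag{8}$$

Since $m_q$ and $\phi_q$ decrease in time, Eq. (1) also gives the equal-time inequality

$$q^2\phi_q(t)\ge m_q(t)\,[1-\phi_q(t)]. \tag{9}$$

We do not assume that the function $G_s$ produced by the theory is positive, or that $\phi_q$ is monotone in $q$.

Finally we need a standard counting inequality. For a measure $\nu$ on the line let $B[\nu](p)=(\nu\times\nu)\{|k-l|\le p\}$. Divide the line into cells of length $p$. The squared cell masses sum to at most $B[\nu](p)$, and points at distance at most $p$ lie in equal or adjacent cells. Hence, for any shift $x$ and either sign,

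$$(\nu_1\times\nu_2)\{|k+x\pm l|\le p\}\le\tfrac32\big(B[\nu_1](p)+B[\nu_2](p)\big). \tag{10}$$

Below, $f\lesssim g$ means that $f$ is at most a pure number times $g$. The letter $K$ runs over the integer powers of 2, and $O_K=[K,2K)$ is called an octave.

## IV. Results

We first state the bound. Its proof starts with inequalities at a fixed time and continues with time-integrated quantities. We then apply it to the MSD, the diffusion constant and the van Hove function.

**Theorem.** *There is a pure number $C$ such that, for every host satisfying Eq. (4) and all $Q,s>0$,*

$$\frac1Q\int_0^Qq^2\hat\phi_q(s)\,dq\le C\,\zeta_0(s). \tag{11}$$

*If moreover $\Gamma_0(dk)\le L\,dk/k$, then for all $q,s>0$*

$$q^2\hat\phi_q(s)\le C\sqrt{\ln(L+3)}\;\zeta_0(s). \tag{12}$$

*The order of growth in $L$ cannot be reduced.*

The coupling $L$ is purely static. For a one-component liquid one may take $L=\sup_k k^3[S(k)-1]^2/[2\pi^2\rho S(k)]$.

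The difficulty is that $\zeta_0$ samples $\phi$ only at the wave numbers of the host, whereas $\zeta_q$ samples it at shifted wave numbers. There $\phi$ might be much larger. We have to show that self-consistency forbids this, however many length scales the host contains.

*Step 1: the strongly coupled modes.* Define

$$\mu_t(R)=\int_{k\le R}k^2\,\Gamma_t(dk),\qquad \kappa(t)=\sup\{R\ge0:\ \mu_t(R)\ge14R^2\}.$$

The function $\kappa$ is finite and nonincreasing. Since $\mu_t$ is nondecreasing and right continuous in $R$,

$$\mu_t(\kappa)=14\kappa^2,\qquad \mu_t(R)\le14\max(R,\kappa)^2. \tag{13}$$

Suppose $\kappa>0$, and let $f>0$ be the minimum of $\phi_q(t)$ on $0\le q\le\kappa$. If $q,k\le\kappa$ and $u\ge1/2$, then $p\le\kappa$. Thus $T_k(q)\ge7k^2f/48$ and $m_q\ge2\kappa^2f$. At the minimizing $q$, Eq. (9) gives $\kappa^2f\ge2\kappa^2f(1-f)$, so $f\ge1/2$. Therefore

$$m_q(t)\ge\kappa(t)^2\qquad\text{for }0\le q\le\kappa(t). \tag{14}$$

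Let $t_R=\sup\{t\ge0:\kappa(t)\ge R\}$, with $t_R=0$ if the set is empty. If $t_R<\infty$, letting $t$ decrease to $t_R$ in Eq. (13) gives

$$\mu_{t_R}(R')\le14\max(R',R)^2. \tag{15}$$

Now fix $s>0$ and write $\mathcal Lf=\hat f(s)$ and $\zeta_0=\zeta_0(s)$. Split $\Gamma=\Gamma'+\Gamma''$, where $\Gamma''$ is the restriction to $(s+\lambda)t_k\ge1$.

On this set $1/(s+\lambda)\le2\int_0^{t_k}e^{-(s+\lambda)t}dt$. Equations (13) and (14) then yield

$$\mathcal L\!\int k^2\,\Gamma''_t(dk)\le2\,\mathcal L\,\mu_t(\kappa(t))\le28\,\zeta_0. \tag{16}$$

On the complement, $k\in O_K$ implies $t_{2K}<\infty$ and $\lambda t_{2K}<1$. Hence $\Gamma'_0(O_K)$ is either zero or at most $e\,\Gamma_{t_{2K}}(O_K)$, and Eq. (15) gives

$$g_K(t):=\Gamma'_t(O_K)\le56e. \tag{17}$$

It follows that $\tilde m_q=\int_{k\le8q}\Gamma'_t(dk)\,T_k(q)\lesssim q^2$. By Eq. (9), $y_q\ge q^2\tilde m_q/(q^2+\tilde m_q)$, and so

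$$y_q(t)\gtrsim\int_{k\le8q}\Gamma'_t(dk)\,T_k(q). \tag{18}$$

*Step 2: two lower bounds on $m_0$.* Let $B_t(p)=B[\nu](p)$, where $\nu$ is $\Gamma'_t$ restricted to $k\ge4p/5$. A pair counted in $B_t(p)$ has $4/9\le l/k\le9/4$ and $|k-l|\le p\le k+l$. Its vertex in $T_l(k)$ satisfies $u\ge1-p^2/2kl\ge7/32$. Inserting Eq. (18) into $3m_0\ge\int\Gamma'_t(dk)\,y_k$, we obtain

$$\int_0^\infty B_t(p)\,y_p(t)\,\frac{dp}{p}\lesssim m_0(t). \tag{19}$$

Next put

$$I_t(R)=\int_0^Ry_p(t)\,dp,\qquad N=\sup_{R>0}\frac{\mathcal LI_t(R)}{R}.$$

The number $N$ is finite, since $\hat y_p\le\zeta_p$ is bounded in $p$. Equation (11) is the claim $N\lesssim\zeta_0$. We first show that for any $A\ge2$ and $\delta>0$

$$\frac1K\,\mathcal L\big[g_K(t)\,I_t(AK)\big]\le\delta N+C(A,\delta)\,\zeta_0. \tag{20}$$

Times with $g_K\le\delta/A$ contribute at most $\delta N$. Consider a time with $g_K>\delta/A$. For $p\le5K/4$ the octave is covered by at most $9K/4p$ cells of length $p$. The Cauchy-Schwarz inequality gives $B_t(p)\gtrsim g_K^2\,p/K$, and Eq. (19) gives $I_t(5K/4)/K\lesssim m_0/g_K^2$.

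To extend the range, let $R\ge5K/4$, $p\in[R,R+K/4]$ and $k\in O_K$. Then $|p-k|\le R-K/2$. The interval

$$|p-k|+K/4\le q\le|p-k|+K/2$$

therefore lies in $[K/4,R]$. On it $k\le8q$, and $q,k,p$ form a triangle.

The kernel in Eq. (5) equals $(q^2+k^2-p^2)^2/8q^3kp$. The square of a monic quadratic has integral at least $\ell^5/180$ over any interval of length $\ell$. Integrating Eq. (18) over $q\le R$ thus gives

$$I_t(R)\gtrsim g_K\,(K/R)^4\,[I_t(R+K/4)-I_t(R)].$$

After at most $4A$ such steps we have $I_t(AK)/K\le C(A,\delta)\,m_0(t)$. Together with Eq. (17) this proves Eq. (20).

*Step 3: reduction to shifts of the host spectrum.* Let $M\ge100$ be a number to be fixed later. Constants depending on $M$ are written $C_M$; those hidden in $\lesssim$ do not depend on it. Define

$$c_K(x)=\mathcal L\!\int_{O_K}\Gamma'_t(dk)\,y_{|k+x|}(t)=\int_{k\in O_K}\Gamma'(dk,d\lambda)\,\hat y_{|k+x|}(s+\lambda),$$

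$$\omega_K(X)=\sup_{|x|\le X}c_K(x),\qquad Z=\sup_{X>0}\sum_{K\ge MX}\omega_K(X).$$

Since $y_p\le p^2$, Eq. (4) shows that $Z$ is finite. We also define

$$H_q(t)=\int_0^{q/4}\Gamma'_t([q-p,q+p])\,y_p(t)\,\frac{dp}{p}.$$

We now estimate $\mathcal Lm_q$ from Eq. (5). By Eq. (16), $\Gamma''$ contributes $\lesssim\zeta_0$. The contribution of $\Gamma'$ has four parts.

(a) The region $p\le q/4$ contributes at most $\mathcal LH_q$.

(b) For $k<q/M$ we have $T_k(q)\le kI_t(2q)/q^2$. By Eq. (17) these modes contribute $\lesssim N/M$.

(c) For $q/M\le k\le2Mq$, the part of $T_k(q)$ with $p>q/4$ is at most $4MI_t(3Mq)/q$. The number of octaves involved depends only on $M$. Equation (20), with $A=6M^2$ and $\delta$ small enough, bounds the total by $N/M+C_M\zeta_0$.

(d) For $k>2Mq$ we have $T_k(q)\le q^{-1}\int_{-q}^qy_{k+\xi}\,d\xi$. These modes contribute at most $2Z$.

All parts are nonnegative, so their transforms decrease with the Laplace variable. Using $\hat y_q\le\zeta_q$ and $\zeta_0\ge1$, we find

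$$\hat y_q(\sigma)\lesssim\hat H_q(\sigma)+C_M\zeta_0+N/M+Z\qquad(\sigma\ge s). \tag{21}$$

Exchanging the order of integration gives

$$\int_0^QH_q\,dq\le2\int_{k\le2Q}\Gamma'_t(dk)\,I_t(k)\le2\sum_{K\le2Q}g_K\,I_t(2K).$$

We average Eq. (21) over $q\le Q$ and apply Eq. (20) with $A=2$ and $\delta=1/M$. The result is $N\lesssim C_M\zeta_0+N/M+Z$. For all $M$ above a pure number, therefore,

$$N\lesssim Y,\qquad \hat y_q(\sigma)\lesssim\hat H_q(\sigma)+Y,\qquad Y:=C_M\zeta_0+Z. \tag{22}$$

This also controls large shifts of a single octave. For $|x|\le12K$, Eqs. (17) and (22) give

$$c_K(x)\lesssim Y+\mathcal L\!\int_{O_K}\Gamma'_t(dk)\,H_{|k+x|}.$$

In the last integral, the region $p\le K$ is $\lesssim m_0$ by Eqs. (10) and (19). The remainder has $K<p<4K$ and is $\lesssim I_t(4K)/K$ by Eq. (17). Since only of order $\ln M$ octaves lie between $X/12$ and $MX$, we conclude that

$$\omega_K(12K)\lesssim Y,\qquad \sum_{K\ge X/12}\omega_K(X)\lesssim Y\ln M. \tag{23}$$

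*Step 4: comparison of neighboring wave numbers.* Fix $X>0$. For each $K\ge MX$ choose a shift $x$ with $|x|\le X$, which may depend on $K$. Let $k\in O_K$ and $q=k+x$, so that $0.99\le q/k\le1.01$. We compare $T_l(q)$ with $T_l(k)$.

Put $w=\min(q,l)$ and $b=\max(q,l)$. At equal $p$ the two vertices are related by

$$u_k=\frac qk\,u_q-\frac{q^2-k^2}{2kl}.$$

Hence $|u_k-u_q|\le\eta:=3X/w$ whenever $|u_q|\le1$. If $|u_q|\le1-\eta$, then $p$ also lies in the range of $T_l(k)$, and $u_q^2\le u_k^2+\min(1,2\eta)$. Consequently

$$T_l(q)\le2T_l(k)+U_l. \tag{24}$$

Here $U_l$ is $T_l(q)$ with $u^2$ replaced by $\min(1,2\eta)$ for $|u|\le1-\eta$, and by 1 otherwise. The angular form of Eq. (5) gives $U_l\le3\eta l^2$.

Let $V_l$ be the part of $U_l$ with $p>q/4$. In that region $p=b+\xi$ with $|\xi|\le w$, and $p\ge b/5$. Thus $|du/dp|\ge1/5w$, and $|u|>1-\eta$ occurs only within $15X$ of an endpoint. It follows that

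$$V_l\lesssim\frac{l}{qb}\int_{-w}^w\theta_w(\xi)\,y_{b+\xi}\,d\xi,\qquad \int_{-w}^w\theta_w\,d\xi\lesssim\min(X,w), \tag{25}$$

where $\theta_w(\xi)=\min(1,\,6X/w+\mathbf 1_{\{|\xi|>w-15X\}})$.

We use Eq. (24) in all cases except one, namely the modes $l<q$ at times when $\kappa(t)\ge K/M$. By Eq. (13) these contribute at most $\frac{14}{3}\max(q,\kappa)^2$ to $m_q$. If $k\le\kappa$, this is at most $5m_k$ by Eq. (14). Otherwise it is $\lesssim K^2$.

Altogether $m_q\le7m_k+e$, where $0\le e\lesssim e_1+e_2+e_3+e_4$ and

$$e_1=K^2\,\mathbf 1_{\{\kappa\ge K/M\}},\qquad e_2=H_q+\frac XK\int l^2\,\Gamma''_t(dl),$$

$$e_3=\int_{l\ge q}\Gamma'_t(dl)\,V_l,\qquad e_4=\mathbf 1_{\{\kappa<K/M\}}\int_{l<q}\Gamma_t(dl)\,V_l.$$

The term $e_2$ covers the region $p\le q/4$ for $\Gamma'$. Through $U_l\le3\eta l^2$ it also covers all modes $l\ge q/2$ of $\Gamma''$, which include those that reach $p\le q/4$.

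The function $(z_1^{-1}+z_2^{-1})^{-1}$ is increasing, homogeneous of degree one, and has slope at most one in $z_1$. Since $q^2\le7k^2$, Eq. (6) gives $\hat y_q(\sigma)\le7\hat y_k(\sigma)+\hat e(\sigma)$. Integrating this at $\sigma=s+\lambda$, we obtain

$$c_K(x)-7c_K(0)\lesssim\sum_{i=1}^4E_{i,K},\qquad E_{i,K}=\mathcal L\!\int_{O_K}\Gamma'_t(dk)\,e_i. \tag{26}$$

*Step 5: summation over the octaves.* All sums now run over $K\ge MX$, so that $\sum X/K\le2/M$. The definition of $m_0$ gives $\sum c_K(0)\le3\zeta_0$.

For the first error, $\sum_{K\le M\kappa}K^2\lesssim M^2\kappa^2\le M^2m_0$. Hence $\sum E_{1,K}\lesssim M^2\zeta_0$.

In the term $H_q$ of the second error, both host wave numbers lie in $[K/2,4K)$ and exceed $4p/5$. We apply Eq. (10) to $\Gamma'_t$ restricted to this set. Each pair belongs to at most three such sets, so the total pair mass is $\lesssim B_t(p)$. Equations (19) and (16) give $\sum E_{2,K}\lesssim\zeta_0$.

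In the third error $w=q$ and $b=l$. By Eqs. (25) and (23),

$$\mathcal Le_3\lesssim\frac XK\sum_{K'>q/2}\omega_{K'}(q)\lesssim\frac XK\,Y\ln M.$$

Bounding the outer measure by $\Gamma'_0$, we get $\sum E_{3,K}\lesssim Y(\ln M)/M$.

In the fourth error $w=l$ and $b=q$, and only times $t\ge t_*=t_{K/M}$ occur. We may therefore replace the inner measure by the time independent measure $\Gamma_{t_*}$. Since $\theta_l$ does not depend on $k$, Eq. (25) gives

$$E_{4,K}\lesssim\frac1{K^2}\int_{l<3K}\Gamma_{t_*}(dl)\;l\min(X,l)\;\omega_K(X+l).$$

Divide the range into $l\le X$ (for $j=0$) and the shells $2^{j-1}X<l\le2^jX$ (for $j\ge1$). On each piece $l\min(X,l)\le2^{1-j}l^2$. By Eq. (15),

$$E_{4,K}\lesssim\sum_{j\ge0:\ 2^jX<6K}\left[\frac{2^{-j}}{M^2}+2^j\frac{X^2}{K^2}\right]\omega_K(2^{j+1}X).$$

We sum the first term over $K$ at fixed $j$, using the second bound in Eq. (23). We sum the second term over $j$ at fixed $K$, using the first bound in Eq. (23). The result is $\sum E_{4,K}\lesssim Y(\ln M)/M^2+Y/M$.

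The shifts and $X$ were arbitrary. Equation (26) therefore implies

$$Z\lesssim C_M\zeta_0+\frac{\ln M}{M}\,Z.$$

Because $Z$ is finite, fixing $M$ at a sufficiently large pure number gives $Z\lesssim\zeta_0$. Equation (22) then gives $N\lesssim\zeta_0$, which proves Eq. (11).

*Step 6: a single wave number.* By Eq. (22) it remains to bound $\mathcal LH_q$. Put $n=\Gamma'_t([q-p,q+p])$ and $h=\sqrt{\ln(L+3)}$. For $p\le q/4$ we have $n\le3Lp/q$. The region $p\le q/(L+3)$ thus contributes at most $3N$.

For larger $p$, halving the interval shows that $n^2\le2B_t(p)$, and so $n\le1/h+hB_t(p)$. An integration by parts gives

$$\int_{q/(L+3)}^q\hat y_p(s)\,\frac{dp}{p}\le N(1+h^2).$$

With Eq. (19) we obtain $\mathcal LH_q\lesssim h\zeta_0$. This proves Eq. (12).

To show optimality, let $L\ge4$ and let $C\ge1$ be the constant in Eq. (12). Take a frozen host whose mass $g=1/(Ch)$ is spread uniformly over $[1,1+2/L]$. It satisfies $\Gamma_0\le L\,dk/k$. Equation (12) gives $\zeta_0\le1+\zeta_0/3$, hence $\zeta_0\le3/2$ for all $s$.

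On the other hand, $\hat y_p(0^+)=\zeta_p(0^+)\ge1$. For $q=1$ and $2/L\le p\le1$ we have $u\ge1/2$, so Eq. (5) gives

$$\frac{\hat y_1(0^+)}{\zeta_0(0^+)}\ge\frac g{12}\ln\frac L2\gtrsim\sqrt{\ln L}.$$

This completes the proof. The example also shows that the average in Eq. (11) cannot be omitted.

*The mean squared displacement and the diffusion constant.* We now return to the time domain. Monotonicity gives $\hat\phi_q(1/t)\ge(1-1/e)\,t\,\phi_q(t)$ and $\hat\Delta(1/t)\ge t\Delta(t)/e$. By Eq. (6), $\Delta(t)\phi_q(t)\le26\,\hat\phi_q(1/t)/\zeta_0(1/t)$. With $C'=26C$, the theorem implies that at all times

$$\frac1Q\int_0^Qq^2\phi_q(t)\,dq\le\frac{C'}{\Delta(t)},\qquad \phi_q(t)\le\frac{C'\sqrt{\ln(L+3)}}{q^2\Delta(t)}. \tag{27}$$

If $\phi_q(t)$ decreases with $q$, the first inequality gives $\phi_q\le3C'/q^2\Delta$, with no reference to $L$.

Define the relaxation time by $\phi_q(\tau_q)=1/e$. Equations (8) and (27) give

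$$6q^2D\tau_q\le q^2\Delta(\tau_q)\le eC'\sqrt{\ln(L+3)}. \tag{28}$$

Suppose that $D\propto(T-T_c)^{\gamma_D}$ and $\tau_q\propto(T-T_c)^{-\gamma_\tau}$ as $T\to T_c$. Then

$$\gamma_\tau\le\gamma_D. \tag{29}$$

This holds whenever $L$ stays finite, and even if it diverges like a power. The exponents fitted in Refs. [2,3] have the opposite order.

Conversely, $\Gamma_t\le\Gamma_0$ gives

$$\frac1D\le1+\frac13\int\Gamma_0(dk)\,k^2\hat\phi_k(0^+).$$

If $L$ and the total mass of $\Gamma_0$ stay bounded, Eq. (12) bounds the right hand side by a multiple of $1/D$. This structure-weighted relaxation time therefore diverges exactly as $1/D$ does, up to bounded factors.

*The van Hove function.* The weight of the particles that have moved no further than about $a$ is

$$\Omega_a(t)=\int d^3r\,e^{-r^2/2a^2}G_s(r,t)=\sqrt{\frac2\pi}\,a^3\int_0^\infty e^{-q^2a^2/2}\,y_q(t)\,dq.$$

A decreasing weight in $q$ is a superposition of indicator functions of intervals $[0,Q]$. Equation (27) therefore gives

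$$\boxed{\ \Omega_a(t)\le\frac{C'a^2}{\langle r^2(t)\rangle}\ } \tag{30}$$

for all $a$, all $t$ and every host. A finite fraction of particles thus cannot remain in their cages while the others carry the MSD to arbitrarily large values. By Eq. (8), $\Omega_a\le C'a^2/6Dt$. The variable $tD$ of the master curve in Ref. [2] therefore also limits the lifetime of the central peak of $G_s$.

*The non-gaussian parameters.* Flenner and Szamel proposed $\langle r^2\rangle\langle r^{-2}\rangle$ as a measure of the coexistence of slow and fast particles [8]. For $0<\nu<2$, the moment $\langle r^{-\nu}\rangle$ is a constant multiple of $\int_0^\infty\Omega_a\,a^{-\nu-1}da$. Using $\Omega_a\le1$ and Eq. (30), we find

$$\langle r^2\rangle^{\nu/2}\,\langle r^{-\nu}\rangle\le C_\nu, \tag{31}$$

where $C_\nu$ depends only on $\nu$. The endpoint $\nu=2$ is not covered.

The usual parameter $\alpha_2=3\langle r^4\rangle/5\Delta^2-1$ requires some smoothness in $k$, and then has a much simpler bound. Put $v_t(\mathbf k)=k_z^2W(k,t)/(2\pi)^3$ and assume

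$$\Lambda=\tfrac12\sup_t\int|\partial_{k_z}^2v_t|\,d^3k<\infty.$$

Since $m_q=\int v_t(\mathbf p+q\mathbf e_z)\,\phi_p\,d^3p$ is even in $q$, the ratio $(m_q-m_0)/q^2$ is bounded by $\Lambda$ in modulus and has a limit $m^{(2)}(t)$. The order $q^4$ of Eq. (7) is the known equation for the fourth moment [5],

$$\langle r^4\rangle+m_0*\langle r^4\rangle=20\,(1+m^{(2)})*\Delta.$$

By Eq. (6) its solution is $\frac{10}3(1+m^{(2)})*\dot\Delta*\dot\Delta$. Because $\dot\Delta\ge0$ and $1*\dot\Delta*\dot\Delta\le\Delta^2$, we obtain

$$\alpha_2(t)\le1+2\Lambda. \tag{32}$$

Within the theory, the master curve of Ref. [2] can therefore rise indefinitely only if $\Lambda$, a property of the two-point correlators of the host, diverges.

## V. Summary and Conclusions

We have shown that the Brownian tagged-particle equations of MCT tie the van Hove function to the MSD at all times. Equation (30) holds with one constant for every mixture, every temperature and every completely monotone host. At a single wave number the static structure enters only through a factor $\sqrt{\ln(L+3)}$, which is optimal in Eq. (12). The absence of unbounded decoupling, previously inferred from scaling laws or from numerical examples [5–7,9], is thus an exact property of the closure (2).

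This bears directly on the discrepancy found by Kob and Andersen. No correction at small wave number can produce $\gamma_\tau>\gamma_D$ asymptotically within these equations. Neither can another structure factor, another type of singularity, or hopping processes that affect only the collective correlators. A theory of unbounded decoupling has to change the equation for the tagged particle itself, as is done in Ref. [10]. The bound compares quantities of the same species, so it does not prevent small particles from diffusing through a slowly relaxing matrix.

Two limitations should be kept in mind. First, the proof uses overdamped dynamics. The simulated discrepancy is present for such dynamics [4], but we have not proved the bound for the equations with inertia. Second, the constant delivered by the proof is very large, and we have not tried to optimize it. The theorem excludes unbounded growth of $D\tau_q$, but not a drift by a modest factor over a finite range of temperatures. The best value of $C'$ would turn Eq. (30) into a test that can be applied to a single measured van Hove function.
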